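\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\gd{\mathfrak{D}}
\newcommand\cc{\mathcal{C}}
\newcommand\hh{\mathcal{H}}
\newcommand\ff{\mathcal{F}}
\newcommand\bir{\mathfrak{b}}
\newcommand\z{\mathbb{Z}}
\newcommand\af{\mathbb{A}}
\newcommand\tw[1]{\langle #1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\map{map}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Pic{Pic}

\begin{document}

\title{The classification of comotives of function fields;\\ isomorphisms between their cohomology}
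\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the comotives (generic motives) of function fields over any perfect field, with the exponential characteristic inverted. Two function fields have isomorphic comotives if and only if they have the same transcendence degree and isomorphic birational motives. We also determine exactly when a twisted comotif of one function field is a direct summand of the comotif of another.

So the function field of a smooth projective variety has the comotif of a rational function field exactly when the variety is universally $CH_0$-trivial, and stably isomorphic fields of equal dimension have isomorphic cohomology in every theory that factors through motives. Over a base field of finite cohomological dimension (infinite if the characteristic is $2$) the isomorphisms lift to motivic spectra, and so apply to $K$-theory and cobordism. Over an algebraically closed field, the comotif of a smooth connected semi-local scheme, known to be a retract of the comotif of its generic point, is isomorphic to it.
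\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a perfect field $k$ of exponential characteristic $p$, and a non-zero commutative coefficient ring $R$ in which $p$ is invertible.

A function field $K/k$ has a {\it comotif} $M(K)$, the homotopy limit of the motives of its smooth models. It governs the value at $K$ of every cohomology theory defined on Voevodsky's motives. Bondarko \cite{bger} showed that twisted comotives of function fields generate the heart of a {\it Gersten} weight structure, and he deduced two splitting theorems. The comotif of a smooth connected semi-local scheme is a retract of the comotif of its generic point; and $M(K')(r)[r]$ is a retract of $M(K)$ if $K'$ is the residue field of a geometric valuation of rank $r$. This was done for countable $k$ in \cite{bger} and for all $k$ in \cite{bgn}. These results produce many summands, but they do not say what $M(K)$ is, or how much of $K$ it remembers; cf.\ Remark 4.2.3 of \cite{bger}.

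The present paper answers these questions. Write $\bir(K)$ for the birational motif of $K$. For fields with smooth projective models $X$ and $Y$, these are the objects of Kahn and Sujatha \cite{ks1}, and the morphisms between them form the group $CH_0(Y_{k(X)})\otimes R$. Say that $K$ {\it splits} $L$ if a smooth model of $L$ has a zero-cycle of degree $1$ over $K$, with coefficients in $R$. This is automatic if $k$ is algebraically closed or $R=\mathbb{Q}$.

\begin{main}
Let $K$ and $L$ be function fields over $k$.

1. $M(K)\cong M(L)$ if and only if $\dim K=\dim L$ and $\bir(K)\cong\bir(L)$.

2. $M(K)$ is a retract of $M(L)$ if and only if $\dim K\le\dim L$ and $\bir(K)$ is a retract of $\bir(L)$.

3. For $n>0$, $M(K)(n)[n]$ is a retract of $M(L)$ if and only if $\dim K+n\le\dim L$ and $K$ splits $L$.
\end{main}

The birational motif is designed to see only unramified cohomology. By the theorem, together with the dimension it determines all the cohomology of the field, ramified or not. For example, the function field of the Barlow surface, which is of general type, has the same integral comotif as $\mathbb{C}(x,y)$. By \S\ref{ssh} the two fields even have equivalent $K$-theory spectra. No cohomology group of the generic point that comes from motives can tell a stably rational variety from a rational one. In contrast, over an algebraically closed field of characteristic $0$ the Milnor $K$-theory {\it ring} determines a function field of dimension at least $2$ \cite{bt}.

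The main new ingredient is an {\it absorption theorem} (Theorem \ref{tabs}). It says that $M(L)$ contains $M(F)(1)[1]$ for all fields $F$ of smaller dimension that split $L$, simultaneously and with infinite multiplicity. Here $F$ need not be a residue field of $L$. Conversely, every morphism into $M(L)$ that is birationally trivial factors through a product of such objects. The classification then follows from an Eilenberg swindle, in the manner of Bass's theorem on big projective modules \cite{bass}. A variant of the argument strengthens Bondarko's semi-local retraction to an isomorphism when $k$ is algebraically closed.

Let us describe the relation to earlier work. Generic motives were introduced, as pro-objects, by D\'eglise \cite{dgen}, who identified their basic morphisms with the operations of Rost's cycle modules \cite{rost}. In \cite{d24} he computes them for curves and surfaces, in terms of pure motives and of generic motives of lower dimension. The link between zero-cycles and unramified elements is due to Merkurjev \cite{mer} and to Kahn and Sujatha \cite{ks1,ks2}. The tower of \S\ref{stower} and its orthogonality properties come from \cite{dcon,bger,bgn}; we include a short proof valid for all $k$.

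The results have clear limits. Our isomorphisms depend on many choices and do not respect products in cohomology. We say nothing about $p$-torsion in characteristic $p$. Finally, we reduce the classification to that of birational motives, and do not solve the open problems on zero-cycles that the latter involves.

The paper is arranged as follows. In \S\ref{s1} we recall comotives and compare them with birational motives. In \S\ref{s2} we prove the absorption theorem. \S\ref{s3} contains the classification and the semi-local theorem. In \S\ref{s4} we pass to motivic spectra, and show that $M(K)$ is in general not a product of indecomposable objects, as was suspected in \cite{bger}.

\begin{notat}
A {\it function field} is a finitely generated extension $K/k$, and $\dim K$ is its transcendence degree. A {\it model} of $K$ is a smooth connected variety with function field $K$. We write $V^{(c)}$ for the set of points of codimension $c$ of $V$.

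We put $\kappa=\max(|k|,\aleph_0)$. A variety has at most $\kappa$ points, and there are at most $\kappa$ isomorphism classes of function fields.

We write $N\tw{n}$ for $N(n)[n]$, and $\map$ for mapping spectra. A spectrum is {\it connective} if its negative homotopy groups vanish.
\end{notat}

\section{Comotives and their birational parts}\label{s1}

In \S\ref{srem} we fix the category of comotives and list the facts on sheaves that we use. In \S\ref{stower} we recall the Gersten tower. In \S\ref{sbir} we describe the passage from comotives to birational motives.

\subsection{Comotives: reminder}\label{srem}

Let $DM^{eff}$ be the stable $\infty$-category of effective Voevodsky motives with coefficients in $R$, and let $\cc$ be its subcategory of compact objects. The category of {\it comotives} is $\gd=\operatorname{Pro}(\cc)$. It is opposite to the category of exact functors from $\cc$ to spectra; \S5 of \cite{bger} describes it by differential graded modules. It has all limits and is idempotent complete. The functor $\tw{1}$ on $\gd$ preserves products, and it is fully faithful by the cancellation theorem \cite{vcan}.

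For $P=\varprojlim P_j\in\gd$ and $N\in DM^{eff}$ we put $\Hom(P,N)=\varinjlim\Hom(P_j,N)$. This is cohomological in $P$ and turns products into direct sums. For compact $N$ it is the group of morphisms in $\gd$.

A {\it pro-model} of $K$ is a filtered intersection $V$ of open subsets $V_j$ of a model. We put $M(V)=\varprojlim M(V_j)$ and $M(K)=M(\spe K)$. Let $\hh$ be the class of retracts of products of objects $M(K)\tw{n}$, $n\ge 0$.

Let $HI$ be the heart of the homotopy $t$-structure, that is, the category of homotopy invariant Nisnevich sheaves of $R$-modules with transfers. We denote the cohomology sheaves by $h^i$ and the exact contraction functors by $\ff\mapsto\ff_{-n}$. We use the following standard facts; see \cite{mvw}, and \cite{dgen,dmod,dcon} for (C).

\medskip
(A) We have $\Hom(M(K)\tw{n},N[i])=(h^iN)_{-n}(K)$. Hence
\begin{equation}\label{est}
\Hom(P,N[i])=\Hom(P,h^iN)\qquad\text{for all }P\in\hh.
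\end{equation}
For a smooth variety $V$ we have $h^iM(V)=0$ for $i>0$, and $h_0(V)=h^0M(V)$ corepresents $\ff\mapsto\ff(V)$ on $HI$. Restriction to a dense open subset is injective on sections of any $\ff\in HI$.

(B) A finite extension $F'/F$ has a transfer $M(F)\to M(F')$, whose composition with $M(F')\to M(F)$ is $[F':F]$. So {\it if the degrees of finitely many extensions $F_i/F$ generate the unit ideal of $R$, then $M(F)$ is a retract of $\bigoplus M(F_i)$.} If $F'/F$ is purely inseparable, the other composition is also the degree, and $M(F')\cong M(F)$. These identities already hold for finite correspondences between suitable models, so they hold in $\gd$.

(C) For $\ff\in HI$ the groups $\ff(K)$ and $\ff_{-1}(K)$ are consecutive components of a cycle module. Thus we have norms $N$, residues $\partial_x$, and products $\{g\}\varphi\in\ff(K)$ for $g\in K^*$ and $\varphi\in\ff_{-1}(K)$. For a finite extension we have $\partial_xN=\sum_{y|x}N\partial_y$. If $\varphi$ comes from a subfield on which the valuation $v_y$ is trivial, then $\partial_y(\{g\}\varphi)=v_y(g)\varphi$.

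\subsection{The Gersten tower}\label{stower}

Consider the following condition on $P\in\gd$:
\begin{equation}\label{eproj}
\Hom(P,M(W)[i])=0\quad\text{for all smooth varieties $W$ and all $i>0$.}
\end{equation}
By (A), it holds for all $P\in\hh$.

\begin{pr}\label{ptower}
Let $V$ be a pro-model of $K$, and let $d=\dim K$.

1. There is a tower $M(K)=M_0\to M_1\to\dots\to M_d=M(V)$ in which the fibre of $M_{c-1}\to M_c$ is $\prod_{x\in V^{(c)}}M(k(x))\tw{c}[c-1]$. In particular we get a morphism
$$B_V=\prod_{x\in V^{(1)}}M(k(x))\tw{1}\to M(K).$$
On $\Hom(-,\ff)$, $\ff\in HI$, it induces the residue maps.

2. Let $\Phi$ be a limit-preserving functor from $\gd$ to spectra, with $\Phi(M(W))$ connective for all smooth varieties $W$. Then $\Phi(Q)$ is connective for all $Q\in\hh$.

3. If $P$ satisfies (\ref{eproj}), then $\Hom(P,Q[i])=0$ for $Q\in\hh$ and $i>0$, and the following sequence is exact:
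$$\Hom(P,B_V)\to\Hom(P,M(K))\to\Hom(P,M(V))\to 0.$$

4. Let $u:P'\to P$ be a morphism in $\hh$ such that $\Hom(P,\ff)\to\Hom(P',\ff)$ is onto for all $\ff\in HI$. Then $u$ is a split monomorphism.

5. $M(K)$ is a retract of $M(K(t))$.
\end{pr}

\begin{proof}
1. Let $M_c$ be the limit of $M(V\setminus Z)$ over the closed subsets $Z$ of codimension greater than $c$. Viewed as functors on $\cc$, these objects form the usual coniveau tower \cite{chk}. By excision its layers are the sums of the local cohomology functors at the points $x\in V^{(c)}$. Choose a neighbourhood of $x$ in which $\overline{\{x\}}$ is smooth with trivial normal bundle. Purity there is compatible with further shrinking, and identifies the cone belonging to $x$ with $M(k(x))(c)[2c]$. For $c=1$ the boundary map is the residue of (C); we normalize signs accordingly.

2. It suffices to treat $Q=M(K)\tw{n}$, and we use induction on $\dim K$. Let $V$ be a model. Then $M(V)\tw{n}$ is a retract of $M(V\times\mathbb{G}_m^n)$, so $\Phi$ is connective on it. By induction $\Phi$ is also connective on the twisted fibres in assertion 1, since products of connective spectra are connective.

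3. Apply assertion 2 to $\Phi=\map(P,-)$. This gives the vanishing. The fibres with $c\ge2$ lie in $\hh[c-1]$, so $\Hom(P,M_1)\cong\Hom(P,M(V))$. Now use the triangle $B_V\to M(K)\to M_1$.

4. By (\ref{est}) and the long exact sequence, the cone of $u$ satisfies (\ref{eproj}); for $i=1$ we use the surjectivity for $\ff=h_0(W)$. By assertion 3 the boundary morphism from the cone to $P'[1]$ is zero.

5. Apply assertion 3 to $P=M(K)$ and to the pro-model $\af^1_K$ of $K(t)$, whose comotif is $M(K)$.
\end{proof}

\subsection{Birational motives of function fields}\label{sbir}

A sheaf $\ff\in HI$ is {\it birational} if $\ff_{-1}=0$. In this case $\ff(V)=\ff(K)$ for every pro-model $V$ of $K$. For a smooth projective $X$ the sheaf $h_0(X)$ is birational, with stalks $CH_0(X_F)\otimes R$; see \cite{ks2}.

\begin{defi}
1. For $P\in\hh$, let $\bir(P)$ be the functor $\ff\mapsto\Hom(P,\ff)$ on birational sheaves, considered in the opposite of the category of additive functors. Put $\bir(K)=\bir(M(K))$.

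2. For a model $V$ of $L$, let $I_L$ be the cokernel of the degree map $h_0(V)\to R$. We say that $F$ {\it splits} $L$ if $I_L(F)=0$.
\end{defi}

The functor $\bir$ is covariant and additive, and it kills $\hh\tw{1}$. If $K$ and $L$ have smooth projective models $X$ and $Y$, then $\bir(L)$ is corepresented by $h_0(Y)$. So $\Hom(\bir(K),\bir(L))=CH_0(Y_K)\otimes R$, and we recover the birational Chow motives of \cite{ks1}.

The sheaf $I_L$ does not depend on $V$, since $h_0(V')\to h_0(V)$ is an epimorphism for a dense open $V'\subset V$ by (A). It is birational, being a quotient of $R$. Its stalk $I_L(F)$ is $R$ modulo the degrees of the closed points of $V_F$.

\begin{lem}\label{lsplit}
1. If $F$ splits $K$ and $K$ splits $L$, then $F$ splits $L$.

2. If $\bir(K)$ is a retract of $\bir(L)$, then $K$ splits $L$.
\end{lem}

\begin{proof}
1. For a model $W$ of $K$ we have $I_L(W)=I_L(K)=0$. So $h_0(W)\to R\to I_L$ is zero, and $I_L$ is a quotient of $I_K$.

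2. $I_L(K)$ is a retract of $I_L(L)=0$.
\end{proof}

\begin{pr}\label{pbir}
Let $L$ be a function field.

1. The map $\Hom(P,M(L))\to\Hom(\bir(P),\bir(L))$ is onto for all $P\in\hh$.

2. There is a product $B_L$ of at most $\kappa$ objects $M(F)\tw{1}$, where each $F$ splits $L$ and has dimension $\dim L-1$, such that every $u:P\to M(L)$ with $P\in\hh$ and $\bir(u)=0$ factors through $B_L$. If $\dim L=0$ then $B_L=0$.
\end{pr}

\begin{proof}
Suppose first that $L$ has a smooth projective model $Y$. By (\ref{est}) and Yoneda's lemma,
$$\Hom(P,M(Y))=\Hom(P,h_0(Y))=\Hom(\bir(P),\bir(L)),$$
and the map from $\Hom(P,M(L))$ to this group is $u\mapsto\bir(u)$. Both assertions now follow from Proposition \ref{ptower}(3), with $B_L=B_Y$. The residue fields of $Y$ obviously split $L$.

In general we use Gabber's theorem \cite[Exp.~X]{ilo}: for each prime $\ell\ne p$, some finite extension of $L$ of degree prime to $\ell$ has a smooth projective model. By (B), $M(L)$ is then a retract of a finite sum $\bigoplus M(L_i)$ for such extensions $L_i$. Both assertions pass to this retract, with $B_L=\bigoplus B_{L_i}$. A field that splits some $L_i$ splits $L$, by Lemma \ref{lsplit}(1).
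\end{proof}

\section{The absorption theorem}\label{s2}

In this section $L$ is a function field of dimension $d$. We put
$$U_L=\prod_F\bigl(M(F)\tw{1}\bigr)^{\kappa},$$
where $F$ runs through the isomorphism classes of function fields of dimension less than $d$ that split $L$. Note that $B_L$ is a retract of $U_L$. Since $U_L\cong U_L^{\mathbb{N}}$, the Eilenberg swindle gives
\begin{equation}\label{eswin}
Q\oplus U_L\cong U_L\qquad\text{for every retract $Q$ of $U_L$.}
\end{equation}

We will show that $U_L$ is a retract of $M(L)$. In \S\ref{sfib} we prove a lemma on curves. In \S\ref{sdiv} we realize each $F$, up to transfers, by many divisors on a model of $L$. In \S\ref{sabs} we split off all these divisors at once.

\subsection{General fibres of functions on curves}\label{sfib}

For a smooth connected curve $\Gamma$ we denote its regular compactification by $\overline\Gamma$. By the Riemann--Roch theorem, for any closed point $y$ and all large $n$ there is a function on $\overline\Gamma$ with polar divisor exactly $ny$.

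\begin{lem}\label{lfib}
Let $C$ be a smooth curve over an infinite field $L_0$, and let $F/L_0$ be a finite separable extension. Let $\Gamma$ be a component of $C_F$, and let $f:\overline\Gamma\to\mathbb{P}^1_F$ be a finite morphism. Then for all $c$ in a non-empty Zariski open subset of the $L_0$-vector space $F$, the fibre $D_c=f^{-1}(c)$ lies in $\Gamma$, and its projection to $C$ is injective and preserves residue fields.
\end{lem}

\begin{proof}
The condition $D_c\subset\Gamma$ excludes finitely many $c$. Fix $F\subset\overline{L}_0$, and regard $D_c$ as a subset of $C(\overline{L}_0)$. Let $\sigma$ be another $L_0$-embedding of $F$ into $\overline{L}_0$. If $D_c$ meets its conjugate $\sigma D_c$, then $(c,\sigma c)$ lies in the image of $\Gamma\cap\sigma\Gamma$ under $(f,\sigma f)$. This image is contained in a plane curve. The pairs $(c,\sigma c)$ are Zariski dense in the plane, because $L_0$ is infinite and distinct embeddings are linearly independent. So for $c$ in a non-empty open set, $D_c$ is disjoint from all its other conjugates.

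Let $q,q'\in D_c$, and suppose $q'=\tau q$ with $\tau\in\operatorname{Aut}(\overline{L}_0/L_0)$. Then $\tau$ must fix $F$. This gives the injectivity on closed points. Taking $q'=q$, we see that $F$ is fixed by all automorphisms over $L_0(q)$. As $F/L_0$ is separable, $F\subset L_0(q)$.
\end{proof}

\subsection{Divisors with prescribed function fields}\label{sdiv}

Assume $d\ge1$. Choose an affine model $V$ of $L$ with an \'etale morphism $(t_1,\dots,t_d):V\to\af^d$. Let $L_0=k(t_1,\dots,t_{d-1})$, and let $C$ be the generic fibre of $V\to\af^{d-1}$. It is a smooth $L_0$-curve with function field $L$, and its closed points belong to $V^{(1)}$.

\begin{pr}\label{pdiv}
Let $F$ be a function field of dimension $d-1$ that splits $L$. Then for every set $\Sigma$ of fewer than $\kappa$ closed points of $C$, there is a finite set $T$ of closed points, disjoint from $\Sigma$, such that $M(F)$ is a retract of $\bigoplus_{x\in T}M(k(x))$.
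\end{pr}

\begin{proof}
Call $F$ {\it good} if the conclusion holds. If finitely many extensions $F_i/F$ are good and their degrees generate the unit ideal of $R$, then $F$ is good: use (B), and choose disjoint sets $T_i$ one after another. So we may assume that there is a point $y\in V(F)$. Put
$$F_1=k(t_1(y),\dots,t_{d-1}(y))\subset F,\qquad r=\dim F_1.$$
We use descending induction on $r$.

\smallskip
{\it The case $r=d-1$.} Here $y$ makes $F$ a finite extension of $L_0$, and $y\in C(F)$.

Suppose that $L_0$ is finite. Then $\Sigma$ is finite, and $F$ contains the field of constants of $C$. By the Weil bounds, for all large $m$ there is a closed point outside $\Sigma$ whose residue field is the extension of $F$ of degree $m$. Take two consecutive values of $m$ and apply (B).

Suppose that $L_0$ is infinite, so that $|L_0|=\kappa$. By (B) we may replace $F$ by the separable closure of $L_0$ in it. Then $y$ gives a closed point of $C_F$ whose degree $e$ over $F$ is a power of $p$. Let $\Gamma$ be the component containing it, and let $f$ have polar divisor $ny$ on $\overline\Gamma$. The open set of Lemma \ref{lfib} has $\kappa$ elements. Fewer than $\kappa$ of them give fibres meeting the preimage of $\Sigma$; choose one that does not. We obtain closed points $x\notin\Sigma$ of $C$ with $F\subset k(x)$, such that $ne$ is an integral combination of the degrees $[k(x):F]$. Repeat this with $n+1$, avoiding also the points just found. Since $e$ is a unit in $R$, (B) shows that $F$ is good.

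\smallskip
{\it The case $r<d-1$.} Choose $i\le d-1$ such that $t_i(y)$ is algebraic over the field generated by the other $t_j(y)$, $j\le d-1$. Let $\Gamma\subset V_F$ be the component through $y$ of the curve
$$t_j=t_j(y)\qquad(1\le j\le d,\ j\ne i).$$
It is smooth, and $t_i$ is non-constant on it. Let $f$ have polar divisor $ny$ on $\overline\Gamma$. Let $G\in F[X,Y]$ be an irreducible polynomial with $G(f,t_i)=0$. It involves $X$, so $G(X,\tau)\ne0$ for every $\tau\in\overline F$.

As $F/F_1$ is transcendental, there is a real valuation $v$ on $\overline F$ that is trivial on $\overline{F}_1$ and non-trivial on $F$. The coefficients of all the polynomials $G(X,\tau)$, $\tau\in\overline{F}_1$, lie in one finite-dimensional $\overline{F}_1$-subspace of $\overline F$. On the non-zero elements of this subspace $v$ takes only finitely many values. Hence the valuations of the roots of all these polynomials are bounded from below.

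Choose $c\in F$ with $v(c)$ below this bound and with $f^{-1}(c)\subset\Gamma$. At each point $y'$ of $f^{-1}(c)$ we have $G(c,t_i(y'))=0$. So $t_i(y')$ is transcendental over $F_1$, and $y'\in V(F(y'))$ has invariant $r+1$. By induction the fields $F(y')$ are good. Their degrees over $F$, taken with multiplicities, add up to $n$. Using $n+1$ as well, we conclude that $F$ is good.
\end{proof}

\subsection{Splitting off all the divisors}\label{sabs}

\begin{theo}\label{tabs}
$U_L$ is a retract of $M(L)$. Hence $M(L)\cong M(L)\oplus U_L$.
\end{theo}

\begin{proof}
The second statement follows from the first and (\ref{eswin}). For $d=0$ we have $U_L=0$, so let $d\ge1$. By Proposition \ref{ptower}(5) it suffices to split off $\prod_{j<\kappa}M(F_j)\tw{1}$, for any family of fields $F_j$ of dimension exactly $d-1$ that split $L$.

We choose finite sets $T_j\subset\Sigma_j$ of closed points of $C$ by transfinite induction. The set $\bigcup_{i<j}\Sigma_i$ has fewer than $\kappa$ elements. By Proposition \ref{pdiv} there is a set $T_j$ disjoint from it such that $M(F_j)$ is a retract of $\bigoplus_{x\in T_j}M(k(x))$. For $x\in T_j$ choose, by weak approximation, an invertible rational function $g_x$ on the smooth curve $C_{k(x)}$ with the following properties: it has a simple zero at the tautological rational point over $x$, and it is a unit at all the other points over $T_j$. Let $\Sigma_j$ be the union of the images in $C$ of the divisors of the $g_x$.

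Put $T=\bigcup T_j$. We claim that for every $\ff\in HI$ the residue map
$$\ff(L)\to\bigoplus_{x\in T}\ff_{-1}(k(x))$$
is onto. For $x\in T_j$ and $\varphi\in\ff_{-1}(k(x))$ consider $N(\{g_x\}\varphi)\in\ff(L)$, where the norm is taken from $L\otimes_{L_0}k(x)$. By (C), its residue at $x$ is $\varphi$. Its residues vanish at the other points of $T_j$, and at all closed points of $C$ outside $\Sigma_j$. In particular they vanish on $T_i$ for $i>j$. So its image is $\varphi$ plus finitely many terms indexed by the $T_i$ with $i<j$. The claim follows by transfinite induction on $j$.

By Proposition \ref{ptower}(4), the morphism $\prod_{x\in T}M(k(x))\tw{1}\to B_V\to M(L)$ is a split monomorphism. Since the $T_j$ are disjoint, $\prod_jM(F_j)\tw{1}$ is a retract of its source.
\end{proof}

\section{Main motivic results}\label{s3}

In \S\ref{sclass} we prove the theorem of the introduction. In \S\ref{srat} we apply it to rational and stably isomorphic fields. In \S\ref{sloc} we treat semi-local schemes.

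\subsection{The classification}\label{sclass}

\begin{theo}\label{tmain}
Let $K$ and $L$ be function fields.

1. For $n>0$, $M(K)\tw{n}$ is a retract of $M(L)$ if and only if $\dim K+n\le\dim L$ and $K$ splits $L$.

2. $M(K)$ is a retract of $M(L)$ if and only if $\dim K\le\dim L$ and $\bir(K)$ is a retract of $\bir(L)$.

3. If $\dim K\le\dim L$ and $\bir(K)\cong\bir(L)$, then $M(L)\cong M(K)\oplus U_L$.

4. $M(K)\cong M(L)$ if and only if $\dim K=\dim L$ and $\bir(K)\cong\bir(L)$.
\end{theo}

\begin{proof}
1. Suppose that the conditions hold. Any field $F$ splits $F(t)$, so $M(F)\tw{1}$ is a retract of $M(F(t))$ by Theorem \ref{tabs}. Hence $M(K)\tw{n}$ is a retract of $M(K')\tw{1}$ for $K'=K(t_1,\dots,t_{n-1})$. The latter object is a factor of $U_L$, and we apply Theorem \ref{tabs} again.

For the converse we make the following observation. Let $P\in\hh$, and let $P\tw{1}$ be a retract of $\prod M(L_j)$. Since $\bir(P\tw{1})=0$, Proposition \ref{pbir}(2) shows that $P\tw{1}$ is a retract of $\prod B_{L_j}$. By cancellation, $P$ is a retract of a product of objects $M(F)$, where each $F$ splits some $L_j$ and has dimension $\dim L_j-1$.

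Now let $M(K)\tw{n}$ be a retract of $M(L)$; we also allow $n=0$. Apply the observation $n$ times. By Lemma \ref{lsplit}(1), $M(K)$ is a retract of a product $\prod M(F_j)$ in which all the $F_j$ split $L$. So $I_L(K)$ is a retract of $\bigoplus I_L(F_j)=0$, and $K$ splits $L$.

Next let $k'$ be the residue field of a closed point of a model of $K$. Then $M(k')\tw{\dim K}$ is a retract of $M(K)$, by the part already proved (or trivially, if $\dim K=0$). So $M(k')\tw{\dim K+n}$ is a retract of $M(L)$. If $\dim K+n>\dim L$, we can apply the observation $\dim L+1$ times, and we find that a twist of $M(k')$ is zero. This is impossible, by cancellation and because $\Hom(M(k'),R)=R\neq 0$.

2. The necessity follows from the preceding paragraph and the functoriality of $\bir$. Conversely, by Proposition \ref{pbir}(1) there are $a:M(K)\to M(L)$ and $b:M(L)\to M(K)$ with $\bir(ba)=1$. By Proposition \ref{pbir}(2), $1-ba$ factors through $B_K$. By Lemma \ref{lsplit} and the inequality of dimensions, $B_K$ is a retract of $U_L$. So we obtain a split monomorphism
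$$(a,c):M(K)\to M(L)\oplus U_L,$$
and its target is isomorphic to $M(L)$ by Theorem \ref{tabs}.

3. In the argument above we may take $\bir(a)$ invertible. Write $M(L)\oplus U_L\cong M(K)\oplus Q$, using $(a,c)$. Then $Q\in\hh$, and $\bir(Q)=0$ because $\bir(U_L)=0$. So the component $Q\to M(L)$ of the inclusion of $Q$ factors through $B_L$. Hence $Q$ is a retract of $B_L\oplus U_L\cong U_L$. By Theorem \ref{tabs} and (\ref{eswin}),
$$M(L)\cong M(L)\oplus U_L\oplus U_L\cong M(K)\oplus Q\oplus U_L\cong M(K)\oplus U_L.$$

4. The conditions are necessary by assertion 2 and the functoriality of $\bir$. If they hold, then $U_K=U_L$ by Lemma \ref{lsplit}. So $M(L)\cong M(K)\oplus U_K\cong M(K)$, by assertion 3 and Theorem \ref{tabs}.
\end{proof}

\begin{rema}
An isomorphism $M(K)\cong M(L)$ gives isomorphisms $H(K)\cong H(L)$ for all contravariant functors $H$ from geometric motives to abelian groups, naturally in $H$. Here $H(K)$ is the usual direct limit over models. This covers motivic cohomology, Milnor $K$-theory, and Galois cohomology with coefficients in any finite $\operatorname{Gal}(\overline k/k)$-module of order prime to $p$. The assertions on retracts translate in the same way.
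\end{rema}

\subsection{Rational and stably isomorphic fields}\label{srat}

\begin{coro}\label{crat}
1. $M(k(t_1,\dots,t_d))\cong R\oplus\prod_{\dim F<d}(M(F)\tw{1})^\kappa$, where $F$ runs through all isomorphism classes of function fields of dimension less than $d$.

2. Let $X$ be a smooth connected projective variety of dimension $d$. Then $M(k(X))\cong M(k(t_1,\dots,t_d))$ if and only if $\deg:CH_0(X_F)\otimes R\to R$ is bijective for all function fields $F$.

3. Stably isomorphic function fields of equal dimension have isomorphic comotives. More generally, $M(K(t_1,\dots,t_m))\cong M(L(t_1,\dots,t_m))$ implies $M(K)\cong M(L)$.
\end{coro}

\begin{proof}
For a birational $\ff$ we have $\ff(K(t))=\ff(\af^1_K)=\ff(K)$. So $\bir(K(t))\cong\bir(K)$, and assertions 1 and 3 follow from parts 3 and 4 of Theorem \ref{tmain}.

By the same theorem, the isomorphism in assertion 2 exists if and only if $h_0(X)\cong R$. Every morphism $h_0(X)\to R$ is a multiple of the degree. So this happens exactly when the degree is an isomorphism.
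\end{proof}

\begin{rema}
Assertion 2 applies, with $R=\z$, to the Barlow surface; see \cite{acp}. Assertion 3 applies to the stably rational non-rational varieties of \cite{bcss}. It also applies to two Severi--Brauer varieties of equal dimension whose classes generate the same subgroup of the Brauer group, since these are stably birational.
\end{rema}

\subsection{Semi-local schemes}\label{sloc}

\begin{theo}\label{tloc}
Let $k$ be algebraically closed. Let $O$ be the semi-local ring of a model of $K$ at a non-empty finite set of points. Then $M(\spe O)\cong M(K)$.
\end{theo}

\begin{proof}
Put $S=\spe O$. We first recall the retraction of \cite{bger}. Sheaves in $HI$ have no higher cohomology on $S$ (see \cite{chk,vpre}), so $M(S)$ satisfies (\ref{eproj}). By Proposition \ref{ptower}(3), $M(K)\to M(S)$ is a split epimorphism. Thus $M(S)\in\hh$ and $M(K)\cong M(S)\oplus Q$.

We have $\bir(Q)=0$, so $Q$ is a retract of $U_K$ by Proposition \ref{pbir}(2). By (\ref{eswin}) and Theorem \ref{tabs} we get $M(K)\cong M(S)\oplus U_K$. It therefore suffices to prove that $U_K$ is a retract of $M(S)$. We use induction on $d=\dim K$; the case $d=0$ is trivial.

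We may assume that the given points $s_1,\dots,s_m$ are closed. Indeed, specializing them gives a scheme $S'\supset S$, and $M(S)\to M(S')$ is a split epimorphism because $M(K)\to M(S')$ is one.

\smallskip
{\it A fibration with a section.} Take another closed point $z$ in an affine model containing the $s_i$. By prescribing $1$-jets, choose functions $u_1,\dots,u_d$ that are local parameters at $z$, such that $u_d(s_i)\ne0$ and the map $t=(u_1/u_d,\dots,u_{d-1}/u_d)$ is smooth at the $s_i$. Blow up $z$, and let $V$ be the open subset on which $t$ is defined and smooth. Let $C$ be the generic fibre of $t$, a curve over $L_0=k(\af^{d-1})$. The exceptional divisor gives a point $y\in C(L_0)$ whose closure misses the $s_i$.

Let $A\subset O$ be the semi-local ring of $\af^{d-1}$ at the points $t(s_i)$. Choose $f,f'\in K$ with polar divisors $ny$ and $(n+1)y$ on $\overline C$. After multiplying them by a non-zero element of $A$, we may assume that $f,f'\in O$.

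\smallskip
{\it The divisors.} As in Theorem \ref{tabs}, we have to split off $\prod_{j<\kappa}M(F_j)\tw{1}$, where $\dim F_j=d-1$. We treat the fields $F=F_j$ in order. Choose a separating transcendence basis of $F$ and translate it by general constants. This makes $F$ a finite separable extension of $L_0$ in which the integral closure $A_F$ of $A$ is \'etale over $A$.

We claim that there are $\kappa$ non-zero elements $\varepsilon\in A_F$ such that $c=\varepsilon^{-1}$ satisfies the conclusion of Lemma \ref{lfib} for $f$, and $1-\varepsilon f$ is a unit of $O\otimes_AA_F$. Indeed, $A_F$ is Zariski dense in the $L_0$-space $F$, so some non-zero $\varepsilon_0$ has its inverse in the open set of that lemma. Then $\lambda\varepsilon_0$ satisfies both conditions for all but finitely many $\lambda\in k$. The same holds for $f'$.

Choose such elements $\varepsilon$ for $f$ and $\varepsilon'$ for $f'$, so that the two fibres project to disjoint subsets of $C$ which avoid all the points used for smaller $j$. Let $T_j$ be the union of these subsets. Every $k(x)$, $x\in T_j$, contains $F$. The transfers of (B) therefore give a morphism
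$$\rho_j:M(F)\tw{1}\to\bigoplus_{x\in T_j}M(k(x))\tw{1}\to M(K)\to M(S),$$
which induces $\sum_{x\in T_j}N_{k(x)/F}\,\partial_x$ on $\ff(O)$ for $\ff\in HI$.

For $\varphi\in\ff_{-1}(A_F)$ put
$$\alpha_j(\varphi)=N\Bigl(\Bigl\{\frac{1-\varepsilon'f'}{1-\varepsilon f}\Bigr\}\varphi\Bigr)\in\ff(O),$$
where the norm is taken along the finite \'etale extension $O\otimes_AA_F$ of $O$. By (C),
$$\rho_j^*\alpha_j(\varphi)=(n+1)\varphi-n\varphi=\varphi.$$
Moreover, $\alpha_j(\varphi)$ has no residues on $C$ outside $T_j\cup\{y\}$. So $\rho_i^*\alpha_j(\varphi)=0$ for $i\ne j$.

\smallskip
{\it Conclusion.} By induction $M(F)\cong M(\spe A_F)$, and the natural morphism between these objects is a split epimorphism. Hence there is an endomorphism $e_j$ of $M(F)$ whose composition with $M(F)\to M(\spe A_F)$ is invertible. In particular, $e_j\tw{1}$ induces a map that sends $\ff_{-1}(A_F)$ onto $\ff_{-1}(F)$.

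As the $T_j$ are disjoint, the morphisms $\rho_j\circ e_j\tw{1}$ assemble into a morphism $\prod_jM(F_j)\tw{1}\to B_V\to M(S)$. The elements $\alpha_j(\varphi)$ show that the induced map $\ff(O)\to\bigoplus_j\ff_{-1}(F_j)$ is onto. It remains to apply Proposition \ref{ptower}(4).
\end{proof}

\section{Supplements}\label{s4}

In \S\ref{ssh} we extend the classification to cohomology theories that do not factor through motives. In \S\ref{sind} we discuss indecomposable summands.

\subsection{Motivic spectra and $K$-theory}\label{ssh}

Here $R=\z[1/p]$, and $k$ has finite cohomological dimension; in characteristic $2$ we also assume that $k$ is infinite. Let $SH$ be the motivic stable homotopy category with $p$ inverted. Let $\Sigma(K)=\varprojlim\Sigma^\infty V_+$ be the pro-object of compact spectra defined by the models $V$ of $K$. For $E\in SH$ put $E(K)=\varinjlim\map(\Sigma^\infty V_+,E)$. We write $f_nE$ for the slice tower and $H$ for the motivic cohomology spectrum. We use three known results.

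\medskip
(D) The functor $\gamma^*:SH\to DM$ has a right adjoint $\gamma_*$, with $\gamma_*\gamma^*E\cong H\wedge E$ \cite[Theorem 5.8]{hko}. The fibre $J$ of the unit $\mathbf{1}\to H$ is connective for the homotopy $t$-structure, since on $\pi_0$ the unit is the surjection $K^{MW}_*\to K^M_*$ \cite{mor}.

(E) The slices of any spectrum are $H$-modules \cite{lhc,pel}.

(F) For a compact $E$, a function field $F$ and $i\in\z$, the map $\pi_i(f_nE)(F)\to\pi_iE(F)$ is zero for large $n$. This is Levine's convergence theorem \cite{lconv}. It applies to all compact objects because $SH$ is generated by twists of smooth projective varieties \cite[Appendix B]{lyz}.

\begin{theo}\label{tsh}
$\Sigma(K)\cong\Sigma(L)$ if and only if $\dim K=\dim L$ and $\bir(K)\cong\bir(L)$. In this case $E(K)\simeq E(L)$, naturally in $E\in SH$. In particular, the algebraic $K$-theory spectra of the two fields are equivalent after inverting $p$.
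\end{theo}

\begin{proof}
The functor $\gamma^*$ sends $\Sigma(K)$ to $M(K)$, and $DM^{eff}\to DM$ is fully faithful. So by Theorem \ref{tmain}(4) it suffices to lift an isomorphism $M(K)\to M(L)$ to an isomorphism of pro-spectra.

Parts 1 and 2 of Proposition \ref{ptower}, without the statement on residues, use only excision and purity for trivial normal bundles. So they hold for pro-spectra, with $\tw{1}=\mathbb{G}_m\wedge-$. Let $\Phi(Y)$ be the fibre of $\map(\Sigma(K),Y)\to\map(M(K),\gamma^*Y)$. By (D), $\Phi(\Sigma^\infty W_+)=(J\wedge\Sigma^\infty W_+)(K)$ is connective. Hence $\Phi(\Sigma(L))$ is connective, and our isomorphism lifts to a morphism $u:\Sigma(K)\to\Sigma(L)$.

Let $Q(E)$ be the cofibre of $u^*:E(L)\to E(K)$. It vanishes on $H$-modules, since $\gamma^*u$ is invertible. A compact $E$ equals $f_mE$ for some $m$, so $E/f_nE$ is a finite extension of slices. By (E), $Q(E/f_nE)=0$.

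Let $E$ be compact, and let $x\in\pi_iE(L)$ satisfy $u^*x=0$. Then $x$ vanishes in $\pi_i(E/f_nE)(L)$ for every $n$, so $x=0$ by (F). Passing to filtered colimits, we see that $u^*$ is injective on homotopy groups for every $E\in SH$. Hence $\pi_iE(K)\to\pi_iQ(E)$ is always onto.

For a compact $E$ it follows that $\pi_i(f_nE)(K)\to\pi_iQ(f_nE)\cong\pi_iQ(E)$ is onto. This map factors through $\pi_iE(K)$, so it is zero for large $n$ by (F). Thus $Q$ vanishes on all compact objects, which means that $u$ is invertible.
\end{proof}

\subsection{On indecomposable summands}\label{sind}

In Remark 4.2.3 of \cite{bger} it is suggested that comotives of function fields have no general decomposition into indecomposable summands. Such a decomposition already fails to exist for an elliptic curve.

\begin{pr}
Let $k$ be algebraically closed of characteristic $0$, and let $R=\z$. Let $X$ be a smooth connected projective variety with $\Pic^0X\ne0$, and put $K=k(X)$. Then $M(K)$ is not a product of indecomposable objects of $\gd$.
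\end{pr}

\begin{proof}
Let $G(P)$ be the quotient of $\Hom(P,\z\tw{1})$ by its maximal divisible subgroup. Then $G$ turns products into sums, $G(\z\tw{1})=\z$, and $G(M(K))=K^*/k^*$ is a subgroup of the free group $\Div X$. For a prime $\ell$, the kernel of $K^*/K^{*\ell}\to\Div X/\ell$ is the image of $H^1(X,\z/\ell(1))\cong(\Pic X)[\ell]$. It is non-zero, and its dimension is at most a constant $b$ independent of $\ell$.

Suppose that $M(K)=\prod P_i$, with all the $P_i$ indecomposable. The morphism $M(K)\to M(X)$ factors through a finite subproduct $P'$. So $G(P')/\ell\to\Div X/\ell$ has a non-zero kernel for every $\ell$. Therefore the free group $G(P')$ has infinite rank, and so does some $G(P_i)$.

Take a direct summand of $G(P_i)$ of rank $b+1$. Its map to $\Div X$ is non-zero modulo every prime. By the Smith normal form, it contains the class of a function $g$ whose valuations $v_x(g)$, $x\in X^{(1)}$, have greatest common divisor $1$.

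For each $x$, a rational point on a model of $k(x)$ lifts to a section of $M(k(x))\to\z$, by Proposition \ref{ptower}(3). This gives a morphism $\z\tw{1}\to M(k(x))\tw{1}\to M(K)$ whose composition with $g$ is $v_x(g)$. An integral combination of these morphisms is a section of $g:M(K)\to P_i\to\z\tw{1}$. So $\z\tw{1}$ is a retract of $P_i$. It is a proper one, since $G(P_i)$ has infinite rank. This is a contradiction.
\end{proof}

\end{document}
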